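\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Isospectrality via multiplication by $i$]{Turning gears:\\
Isospectrality via multiplication by $i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doyle and Herbrich that a gear
graph and its dual are isospectral. We identify each eigenspace with a real
vector space of closed curves in the complex plane, and observe that passing
to the dual multiplies this space by $i$.
\end{abstract}

\subjclass[2020]{34B45, 05C50, 58J53}

\keywords{Isospectrality, Quantum graphs, Gear graphs, Markov chains}

\maketitle

\section{Introduction}

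A quantum graph is a network of intervals together with a differential
operator. In this note, $G$ is a finite connected graph whose edges have
positive lengths and positive weights. Its $\lambda$-eigenspace consists of
the continuous functions $f\colon G\to\R$ that satisfy $-f''=\lambda f$ on
every edge and the Kirchhoff condition at every vertex, meaning that the
weighted sum of the outgoing derivatives is zero. At a leaf, this is the
Neumann condition. The underlying self-adjoint operator belongs to the
quadratic form $\int_G (f')^2$ on $H^1(G)\subset L^2(G)$, where $G$ carries
the weighted length measure. Its spectrum is therefore discrete and
non-negative, and its kernel consists of the constants,
see~\cite{BK} for background. Two graphs are isospectral if their
$\lambda$-eigenspaces have equal dimension for every $\lambda$.

McDonald and Meyers~\cite{MM} found an isospectral pair of weighted
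combinatorial graphs, each a triangle with three pendant edges. Oren and
Band~\cite{OB} computed that two quantum graphs of this shape have the same
secular function, and asked for the reason. Doyle and Herbrich~\cite{DH}
placed this pair in an infinite family, the gears, and proved that every gear
is isospectral to its dual. They also stressed that computations with vertex
values, such as the one in~\cite{OB}, overlook eigenfunctions that vanish at
all vertices.

The paper~\cite{DH} contains two proofs, the first of which is the simplest
that we know of. It starts from a formula that transplants derivatives of
eigenfunctions to the dual gear. One checks that the transplant solves the
differential equation, checks the Neumann, continuity, and Kirchhoff
conditions for each of four types of polygon vertices, and then inverts the
transplantation. The second proof does the same for random walks and passes
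to a limit of edge lengths. A third proof, by scattering matrices, is
mentioned without details.

In Section~\ref{sec:gears}, we instead solve the differential equation on a
single side and its tooth, and read the theorem off the solution. There is no
transplantation to find, verify, or invert, and there are no cases, either for
vertices or for positive eigenvalues. From~\cite{DH}, we borrow the parallel
parameterization of sides and teeth, and the resulting way of writing the
Kirchhoff condition. The symmetry that we exploit has a classical counterpart
for transmission lines, namely, the duality of voltage and current combined
with Kuroda's identity~\cite[Section~8.5]{Pozar}. The latter trades an open
shunt stub at one end of a line of the same length for a shorted series stub
at the other end. We use no result from these sources.
In Section~\ref{sec:markov}, we recover the theorem of~\cite{DH} on random
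walks.

\section{Gear graphs and closed curves}\label{sec:gears}

\begin{defn*}[\cite{DH}]
Take a polygon with sides of lengths $l_1,\ldots,l_n>0$. For each $j$, choose
one end of the $j$th side and attach there a pendant edge of length $l_j$, the
$j$th tooth. The result is an \emph{$n$-gear}, and the opposite choice of ends
yields its \emph{dual}. In both graphs, sides have weight $1$ and teeth have
weight $w>0$.
\end{defn*}

Let $G$ be an $n$-gear. We parameterize its polygon by arc length $x$, so that
the sides become consecutive intervals $I_1,\ldots,I_n$. Let $a_j$ be the end
of $I_j$ at which the $j$th tooth is attached, and let $b_j$ be the other end.
Either of them may be the larger one. We parameterize the tooth by $I_j$ as
well, with its root at $a_j$ and its leaf at $b_j$, see
Figure~\ref{fig:tooth}. Passing to the dual $\tilde G$ just interchanges $a_j$
and $b_j$ for all $j$.

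\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
  dot/.style={circle, draw, fill=black!50, inner sep=1.2pt}]
 \draw (0,0) -- (3,0);
 \draw (0,0) to[out=40,in=180] (3,0.8);
 \draw[dotted] (0,0) -- (-0.9,-0.4);
 \draw[dotted] (3,0) -- (3.9,-0.4);
 \node[dot] at (0,0) {};
 \node[dot] at (3,0) {};
 \node[dot] at (3,0.8) {};
 \node at (0,-0.4) {$a_j$};
 \node at (3,-0.4) {$b_j$};
 \node at (1.5,-0.3) {$p_j$};
 \node at (1.5,1.05) {$t_j$};
 \node at (-0.9,0.7) {$G$};

 \draw (7,0) -- (10,0);
 \draw (10,0) to[out=140,in=0] (7,0.8);
 \draw[dotted] (7,0) -- (6.1,-0.4);
 \draw[dotted] (10,0) -- (10.9,-0.4);
 \node[dot] at (7,0) {};
 \node[dot] at (10,0) {};
 \node[dot] at (7,0.8) {};
 \node at (7,-0.4) {$a_j$};
 \node at (10,-0.4) {$b_j$};
 \node at (10.9,0.7) {$\tilde G$};
\end{tikzpicture}
\caption{A side and its tooth, drawn over the same interval.}
\label{fig:tooth}
\end{figure}

A function $f$ on $G$ is given by functions $p_j,t_j\colon I_j\to\R$ on the
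sides and teeth. We drop the index for the function on the polygon that is
pieced together from such a family. The vertex conditions then say that
\begin{gather}
t_j'(b_j)=0\quad\text{and}\quad p_j(a_j)=t_j(a_j)\quad\text{for all }j,
\label{eq:local}\\
p\quad\text{and}\quad p'+w\,t'\quad\text{are continuous around the polygon.}
\label{eq:global}
\end{gather}
Indeed, the jump of $p'+w\,t'$ at a polygon vertex is the weighted sum of the
outgoing derivatives there, up to terms $\pm w\,t_j'(b_j)$, which vanish
by~\eqref{eq:local}.

Now fix $\lambda=k^2$ with $k>0$, and put $r=\sqrt{1+w}$. The solutions of
$-f''=k^2f$ that satisfy~\eqref{eq:local} are those for which $t_j'$ vanishes
at $b_j$ and $p_j-t_j$ vanishes at $a_j$, that is,
\begin{equation}
t_j=\alpha_j\cos k(x-b_j),\qquad p_j=t_j+r\beta_j\sin k(x-a_j),
\label{eq:solution}
\end{equation}
with arbitrary $\alpha_j,\beta_j\in\R$. We combine the two functions
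in~\eqref{eq:global} into
\[
z=p+\frac{i}{rk}\,(p'+w\,t').
\]
No information is lost, since $z$ determines $p$, then $t'$, and then
$t=-t''/k^2$. Using $1+w=r^2$, we obtain from~\eqref{eq:solution} that
\begin{align*}
\operatorname{Re}z_j&=\alpha_j\cos k(x-b_j)+r\beta_j\sin k(x-a_j),\\
\operatorname{Im}z_j&=\beta_j\cos k(x-a_j)-r\alpha_j\sin k(x-b_j).
\end{align*}
In other words, $z_j=\alpha_jE(x-b_j)+i\beta_jE(x-a_j)$, where
$E(x)=\cos kx-ir\sin kx$. The remaining condition~\eqref{eq:global} says that
$z$ is continuous. Hence, $f\mapsto z$ is an isomorphism from the
$k^2$-eigenspace of $G$ onto the real vector space of closed curves
\begin{equation}
V_G=\bigl\{z\text{ continuous on the polygon}:
z_j\in\R\,E(x-b_j)+i\,\R\,E(x-a_j)\text{ for all }j\bigr\}.
\label{eq:curves}
\end{equation}
Interchanging $a_j$ and $b_j$ in~\eqref{eq:curves} has the same effect as
multiplying by $i$. Thus,
\[
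V_{\tilde G}=i\,V_G,
\]
and the two spaces have equal dimension. As the $0$-eigenspaces of both graphs
consist of the constants, this completes the proof of~\cite[Theorem~1]{DH}.

\begin{thm}\label{thm:gears}
For all side lengths and all $w>0$, an $n$-gear and its dual have the same
eigenvalues with the same multiplicities.
\end{thm}

Note that we never divided by $\sin kl_j$ or $\cos kl_j$, which is why
eigenfunctions that vanish at vertices need no separate treatment. Note also
that the transplantation of~\cite{DH} comes out as a by-product. The
eigenfunction on $\tilde G$ with curve $-iz$ has coefficients
$(\beta_j,-\alpha_j)$, so its restrictions are
\[
\tilde p_j=\operatorname{Im}z_j=\frac{p_j'+w\,t_j'}{rk}
\qquad\text{and}\qquad
\tilde t_j=\beta_j\cos k(x-a_j)=\frac{p_j'-t_j'}{rk}.
\]
This is the normalized form of the map from which~\cite{DH} starts.

Finally, the argument does not need $E$ to be the same function on all sides.
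Suppose that, in both graphs, the $j$th side has weight $\rho_j>0$ and the
$j$th tooth has weight $\sigma_j>0$, where
$R=\sqrt{\rho_j(\rho_j+\sigma_j)}$ does not depend on $j$. Then
$\rho\,p'+\sigma\,t'$ takes the place of $p'+w\,t'$ in~\eqref{eq:global}. We
put $z=p+i(\rho\,p'+\sigma\,t')/(Rk)$, and on $I_j$ we replace $r$ by
$r_j=R/\rho_j$, both in~\eqref{eq:solution} and in $E$. Since $\rho_jr_j=R$
and $\rho_j+\sigma_j=Rr_j$, the formula for $z_j$ persists, and so does
Theorem~\ref{thm:gears}. For instance, the weights $(\rho_j,\sigma_j)=(1,5)$
and $(2,1)$ can be mixed freely within one gear.

\section{Combinatorial gears}\label{sec:markov}

Von Below~\cite{Below} related the spectra of equilateral quantum graphs to
those of random walks. We recall his argument, which turns
Theorem~\ref{thm:gears} into its combinatorial
version~\cite[Theorem~2]{DH}. Let $G$ be an $n$-gear whose lengths are
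integers with sum $L$. We cut its edges into pieces of length $1$ that inherit
their weights. This does not affect the eigenspaces, and gives a graph with
$2L$ vertices. Its Markov matrix $M$ acts on functions on the vertices by
\[
(Mf)(v)=\frac{1}{d_v}\sum_{e\colon v\to v'}w_e\,f(v'),
\qquad d_v=\sum_{e\colon v\to v'}w_e,
\]
where $e$ runs through the edges leaving $v$, and $w_e$ is the weight of $e$.

\begin{thm}\label{thm:markov}
For all integer side lengths and all $w>0$, the Markov matrices of an $n$-gear
and of its dual have the same characteristic polynomial.
\end{thm}

Let $0<k<\pi$. Since $\sin k\neq0$, every function $f$ on the vertices extends
uniquely to a solution of $-f''=k^2f$ on each unit edge. Its outgoing
derivative at $v$ along $e\colon v\to v'$ equals
\[
\frac{k}{\sin k}\bigl(f(v')-f(v)\cos k\bigr),
\]
so the Kirchhoff conditions amount to $Mf=(\cos k)f$. By
Theorem~\ref{thm:gears}, the two Markov matrices thus have eigenspaces of equal
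dimension for every number in $(-1,1)$. Each of them is stochastic,
irreducible, and self-adjoint with respect to its vertex weights $d_v$. It is
therefore diagonalizable, its spectrum lies in $[-1,1]$, and $1$ is a simple
eigenvalue. Since both matrices have size $2L$, the multiplicities of $-1$
agree as well, which proves Theorem~\ref{thm:markov}.

\end{document}
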